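# A threshold for decomposing random regular uniform hypergraphs into loose Hamilton cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal G(n,r,s)$ be a uniformly random simple $r$-regular $s$-uniform hypergraph on $n$ vertices, with $r$ and $s\ge3$ fixed. Its edges can be partitioned into loose Hamilton cycles only if $s\mid r$ and $(s-1)\mid n$. We prove that these conditions are asymptotically almost surely sufficient whenever $r\ge e^{2s}$. For every sufficiently large $s$ we determine the exact threshold in $r$, which is close to $e^s/(s-1)$.

In both cases we also show that $\mathcal G(n,r,s)$ is contiguous to a union of independent loose Hamilton cycles conditioned to be simple and regular, and we find the limiting distribution of the number of decompositions.

## 1 Introduction

A simple $s$-uniform hypergraph on $[n]=\{1,\dots,n\}$ is a set of $s$-subsets of $[n]$, called edges. It is $r$-regular if each vertex lies in $r$ edges. We write $\mathcal G(n,r,s)$ for a uniformly random such hypergraph.

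A *loose Hamilton cycle* is a cyclic sequence of $n/(s-1)$ edges covering $[n]$, in which consecutive edges share one vertex and all other pairs are disjoint. A *Hamilton decomposition* is a partition of the edge set into loose Hamilton cycles. In an $r$-regular hypergraph it has $r(s-1)/s$ parts, so $s$ must divide $r$. Throughout, $s\ge3$ and $r$ are fixed, and

$$r=sm,\qquad k=(s-1)m$$

for a positive integer $m$. Limits are taken as $n\to\infty$ along multiples of $s-1$. An event holds *asymptotically almost surely* (a.a.s.) if its probability tends to 1.

For graphs, Robinson and Wormald [12] proved that random regular graphs of fixed degree at least 3 are a.a.s. Hamiltonian. Kim and Wormald [10] proved that those of even degree a.a.s. decompose into Hamilton cycles. Altman, Greenhill, Isaev and Ramadurai [1] extended the first result to hypergraphs: $\mathcal G(n,r,s)$ a.a.s. has a loose Hamilton cycle precisely when $r$ exceeds an explicit constant $\rho(s)\sim e^{s-1}/(s-1)$. We extend the second. Define

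$$\Phi(r,s)=\ln\left[\binom km\frac{r!}{r^k}\left(\frac{s-2}{s-1}\right)^{k-m}\right].\tag{1.1}$$

Reading factorials as values of the Gamma function, let $\rho^*(s)$ be the unique real $r>s$ with $\Phi(r,s)=0$ (see Lemma 2.3).

**Theorem 1.1.** *There is an absolute constant $s_0$ such that the following holds for all $s\ge3$ and all multiples $r$ of $s$.*

(a) *If $r\le\rho^*(s)$, then a.a.s. $\mathcal G(n,r,s)$ has no Hamilton decomposition.*

(b) *If $r>\rho^*(s)$, and either $s\ge s_0$ or $r\ge e^{2s}$, then a.a.s. $\mathcal G(n,r,s)$ has a Hamilton decomposition.*

*Moreover, $0<e^s/(s-1)-\rho^*(s)=O(s\ln s)$.*

We call $(r,s)$ *good* if it satisfies the hypotheses of (b). The theorem decides the question for all but finitely many pairs $(r,s)$. For large $s$, a full decomposition needs only about $e$ times the degree needed for one cycle. Table 1 compares the two thresholds.

| $s$ | 3 | 4 | 5 | 6 | 7 | 8 |
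|---|---|---|---|---|---|---|
| least integer above $\rho(s)$ | 4 | 6 | 12 | 28 | 65 | 154 |
| least multiple of $s$ above $\rho^*(s)$ | 9 | 16 | 35 | 78 | 182 | 424 |

*Table 1: The two thresholds for small $s$. In this range we prove only that the last row is a lower bound.*

Let $\mathcal H(n,r,s)$ be the union of $k$ independent uniformly random loose Hamilton cycles on $[n]$, conditioned to be edge-disjoint and to have an $r$-regular union. Two models are *contiguous* if the same properties hold a.a.s. in both.

**Theorem 1.2.** *If $(r,s)$ is good, then $\mathcal G(n,r,s)$ and $\mathcal H(n,r,s)$ are contiguous.*

The limiting distribution of the number of decompositions is given in Theorem 6.1, once the necessary constants have been defined.

### 1.1 Related results and limitations

Contiguity theorems for random regular graphs are surveyed in [13]. For hypergraphs, Cooper, Frieze, Molloy and Reed [4] found the threshold for a perfect matching, which is roughly $e^{s-1}$. Frieze and Pérez-Giménez [8] recently proved that $\mathcal G(n,r,s)$ is contiguous to a union of $r$ perfect matchings when $s\mid n$ and $\ln r!>\frac{r(s-1)}s\ln r$, that is, for $r$ above roughly $e^s$. Their work and [1] are the closest to ours. For large $s$, Theorem 1.1 gives Hamilton decompositions at degrees where a.a.s. there is not even one perfect matching.

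In binomial random hypergraphs, almost all edges can be packed into loose Hamilton cycles once the degree is polylogarithmic [5, 7]. We know of no earlier exact decomposition of a sparse random hypergraph into loose Hamilton cycles.

The proof has two main new parts. The first is an entropy inequality that locates the dominant term of the second moment, an optimisation problem whose dimension grows with $r$. For $r\ge e^{2s}$ we follow [8] in using an inequality of Bristiel and Caputo [3]. For the exact threshold we instead use the random-order exposure of Radhakrishnan [11], one coordinate at a time, as Anari and Rezaei [2] did for permanents. The second part is an asymptotic bound on the probability that $2k$ overlapping factors are all connected, with the constant that small subgraph conditioning requires.

We have not computed $s_0$, and we do not treat growing $r$. We conjecture that one can take $s_0=3$.

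## 2 Main ideas

Put $q=1/(s-1)$, $t=qn$ and $\Delta=(r-1)(s-1)$. Take $n$ *vertex cells* of $r$ points each and $mn$ *edge cells* of $s$ points each. A *configuration* is a bijection between the points of the vertex cells and those of the edge cells. Its pairs are called *incidences*. A uniformly random configuration, conditioned to give a simple hypergraph, gives $\mathcal G(n,r,s)$.

Let $X_j$ count cycles of length $2j$ in the bipartite multigraph of cells and incidences. The $X_j$ converge jointly to independent Poisson variables $Z_j$ with means

$$\lambda_j=\Delta^j/(2j);$$

see [4]. No edge repeats a vertex if and only if $X_1=0$. Two edges consist of the same $s$ distinct vertices with probability $O(n^{2-s})$. So the event of being simple differs from $\{X_1=0\}$ by an event of probability $o(1)$.

We record a decomposition by labelling points. A *label* is a pair $(c,i)\in\mathcal L=[k]\times\{1,2\}$, with *colour* $c$ and *type* $i$. The colour names a cycle, and the type is the degree of the vertex in that cycle.

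- A *vertex state* labels the points of a vertex cell so that, for some $m$-set $S\subseteq[k]$, the label $(c,2)$ occurs twice for each $c\in S$ and the label $(c,1)$ occurs once for each $c\notin S$.
- An *edge state* labels the points of an edge cell with a single colour, giving type 2 to exactly two points.

There are $\binom km r!/2^m$ vertex states and $k\binom s2$ edge states. In a uniformly random state of either kind, the label of each point has distribution

$$\omega(c,1)=\frac{s-2}{sk},\qquad\omega(c,2)=\frac2{sk}.$$

A *labelling* gives a state to every cell so that each label $\ell$ occurs $rn\omega(\ell)$ times on each side. It is a *factorisation* of a configuration if the two points of every incidence have equal labels. The incidences labelled $(c,2)$ then form a 2-regular multigraph on $t$ vertex cells and $t$ edge cells, called the *spine* of $c$. A factorisation is *Hamiltonian* if each spine is a single cycle. For large $n$, the Hamiltonian factorisations of a simple configuration correspond bijectively to the ordered Hamilton decompositions of its hypergraph.

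### 2.1 The expected number of decompositions

Let $p_a=\prod_{i=2}^a\frac{2i-2}{2i-1}$, so that $p_a\sim\frac12\sqrt{\pi/a}$.

**Lemma 2.1.** *Consider disjoint paths with $M$ ends in vertex cells and $M$ ends in edge cells, where $a$ of the paths have both ends in vertex cells. Join the two kinds of ends by a uniformly random bijection. A single cycle results with probability $2ap_a/M$ if $a\ge1$, and $1/M$ if $a=0$. In particular, this probability is $O(M^{-1/2})$.*

*Proof.* There are $M-2a$ paths with one end of each kind. If there is such a path and $M>1$, reveal the partner of one of its ends. With probability $1/M$ a cycle closes too early. Otherwise we have the same problem with parameters $(M-1,a)$. If there is no such path, revealing any partner leaves the problem with parameters $(M-1,a-1)$. The formula follows by induction. ∎

Let $Z$ count the factorisations of a random configuration, and let $Y_0$ count the Hamiltonian ones. Call a labelling *balanced* if the frequency of each vertex state is within $n^{-1/3}$ of its value under the uniform distribution. Let $Y$ count the balanced Hamiltonian factorisations.

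**Lemma 2.2.** $\mathbb EY\sim\mathbb EY_0=p_t^k\,\mathbb EZ=\Theta\big(n^{(1-k)/2}e^{n\Phi}\big)$.

*Proof.* The label counts impose $k-1$ independent conditions on each side. By the local limit theorem, the number of labellings is

$$\Theta(n^{1-k})\left[\binom km\frac{r!}{2^m}\right]^n\left[k\binom s2\right]^{mn}.$$

Each is a factorisation with probability

$$\frac{\prod_\ell(rn\omega(\ell))!}{(rn)!}=\Theta(n^{k-1/2})\prod_\ell\omega(\ell)^{rn\omega(\ell)}.$$

The exponential factors multiply to $e^{n\Phi}$. Given that a labelling is a factorisation, the incidences with different labels form independent uniform bijections. So it is Hamiltonian with probability $p_t^k$, by Lemma 2.1. Finally, Hoeffding's inequality shows that almost all labellings are balanced. ∎

**Lemma 2.3.** *For real $r\ge s$, the function $\Phi(r,s)$ has a unique zero $\rho^*(s)$. It is negative before this zero and positive after it, and $0<e^s/(s-1)-\rho^*(s)=O(s\ln s)$.*

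*Proof.* Let $\epsilon(x)$ be the remainder in Stirling's formula for $\ln x!$. It is decreasing, with $0<\epsilon(x)<1/(12x)$ and $0<\epsilon''(x)<1/(6x^3)$. We have

$$\Phi=m\ln\frac{(s-1)r}{e^s}+\frac12\ln\frac{s(s-1)}{s-2}+\epsilon(r)+\epsilon(k)-\epsilon(m)-\epsilon(k-m).$$

The remainder terms sum to a number in $(-1/6,0)$. Thus $\Phi$ is negative at $m=1$ and positive when $r\ge e^s/(s-1)$. Its second derivative in $m$ is at least $1/m-1/(3m^3)>0$, so the zero is unique. For large $s$, the display is negative at $r=e^s/(s-1)-2s\ln s$. ∎

### 2.2 Small subgraph conditioning

We use Janson's form of the method [9, Theorem 1 and Lemma 1]; see also [13, Theorem 4.1]. Here $(x)_b$ is the falling factorial.

**Theorem 2.4.** *Let $X_j,Z_j,\lambda_j$ be as above, let $Y\ge0$ have positive mean, and let $\delta_j\ge-1$. Suppose that:*

1. *$\mathbb E\big[Y\prod_j(X_j)_{b_j}\big]/\mathbb EY\to\prod_j(\lambda_j(1+\delta_j))^{b_j}$ for every finite sequence $(b_j)$ of nonnegative integers;*
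2. *$\sum_j\lambda_j\delta_j^2<\infty$;*
3. *$\limsup\mathbb EY^2/(\mathbb EY)^2\le\exp\sum_j\lambda_j\delta_j^2$.*

*Then $Y/\mathbb EY$ converges in distribution to $W=\prod_j(1+\delta_j)^{Z_j}e^{-\lambda_j\delta_j}$, jointly with the convergence of the $X_j$. Also $\mathbb EW=1$, and $W>0$ almost surely on the event that $Z_j=0$ whenever $\delta_j=-1$.*

### 2.3 Plan of the paper

Section 3 sets up the transition matrices used in both moment calculations. Section 4 verifies conditions 1 and 2, and Section 5 verifies condition 3. The main theorems are deduced in Section 6. The entropy inequality needed in Section 5 is proved in Appendix A.

From now on $(r,s)$ is good. Taking $s_0$ large, we may assume that $m\ge2$ and $r-1>4(s-1)$.

## 3 Transition matrices and cycle counts

Let $T_V(\ell,\ell')$ be the probability that the second point of a uniformly random vertex state has label $\ell'$, given that the first has label $\ell$. Define $T_E$ in the same way for edge states. Both matrices are self-adjoint on $L^2(\omega)$ and preserve the space $\mathcal W$ of functions with mean zero.

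We will use the following identity, in which $S$ is a uniformly random $m$-subset of $[k]$ and $\bar a$ is the mean of the $a_c$:

$$\operatorname{Var}\sum_{c\in S}a_c=\frac k{k-1}\,q(1-q)\sum_c(a_c-\bar a)^2.\tag{3.1}$$

Define $\zeta_1,\zeta_2\in\mathbb C$ by

$$\zeta_1+\zeta_2=-(s-1)-\frac1{k-1},\qquad\zeta_1\zeta_2=s-2+\frac{2s-3}{k-1}.\tag{3.2}$$

**Lemma 3.1.** *On $\mathcal W$ we have $\|T_V\|\le2/(r-1)$ and $\|T_E\|\le1$. The eigenvalues $\theta_1,\dots,\theta_{2k-1}$ of $T_VT_E$ on $\mathcal W$ are $1/\Delta$, once, and $\zeta_1/\Delta$ and $\zeta_2/\Delta$, each $k-1$ times.*

*Proof.* For $f\in\mathcal W$, the sum of $f$ over a random vertex state has variance $r\langle f,(I+(r-1)T_V)f\rangle$. The same holds for edge states, with $s$ and $T_E$. If $f$ depends only on the type, both variances vanish. This gives the eigenvalue $1/\Delta$.

The rest of $\mathcal W$ is a sum of $k-1$ invariant planes, each consisting of the functions $\chi(c)g(i)$ for a fixed $\chi$ with $\sum_c\chi(c)=0$. On such a plane, $I+(s-1)T_E$ is $s$ times the projection onto constant $g$. By (3.1), $I+(r-1)T_V$ has kernel $\{g(1)=2g(2)\}$ and one nonzero eigenvalue,

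$$\gamma=\frac{k(2s-3)}{(k-1)(s-1)}\le3.$$

The ranges of these two operators meet at an angle whose squared cosine is $\frac{s-2}{s(2s-3)}$. Hence, on this plane, $\Delta T_VT_E$ has trace $\gamma\frac{s-2}{2s-3}-\gamma-s+2$ and determinant $(\gamma-1)(s-1)$. These are the numbers in (3.2). ∎

**Lemma 3.2.** *Fix a labelling whose state frequencies tend to the uniform distribution on both sides. Choose uniformly a configuration of which it is a factorisation. Let $\mathcal S\subseteq\mathcal L^{2j}$ be invariant under the symmetries of a $2j$-cycle that preserve its two sides. The number of $2j$-cycles with label sequence in $\mathcal S$ is asymptotically Poisson with mean*

$$\frac{\Delta^j}{2j}\sum_{(\ell_1,\dots,\ell_{2j})\in\mathcal S}T_V(\ell_1,\ell_2)T_E(\ell_2,\ell_3)\cdots T_E(\ell_{2j},\ell_1).\tag{3.3}$$

*Counts for disjoint sets of sequences are asymptotically independent, and their joint factorial moments converge.*

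*The same holds for two simultaneous factorisations whose joint state frequencies tend to uniform, with label set $\mathcal L^2$ and matrices $T_V\otimes T_V$ and $T_E\otimes T_E$.*

*Proof.* There are $(1+o(1))rn\omega(\ell)(r-1)T_V(\ell,\ell')$ ordered pairs of points that share a vertex cell and have labels $\ell,\ell'$. The count for edge cells is analogous. A bounded set of disjoint label-preserving incidences is present with probability asymptotic to the product of the factors $1/(rn\omega(\ell))$. This gives (3.3), and it gives the factorial moments for disjoint cycles. A union of distinct intersecting cycles has more incidences than cells, so such unions contribute $O(1/n)$. ∎

## 4 Short cycles in a Hamiltonian factorisation

Put

$$\delta_j=\sum_i\theta_i^j-k\Delta^{-j}=\frac{(k-1)(\zeta_1^j+\zeta_2^j-1)}{\Delta^j},\qquad\tau=\prod_i(1-\theta_i).\tag{4.1}$$

**Lemma 4.1.** *Conditions 1 and 2 of Theorem 2.4 hold. We have $\delta_1=-1$ and $\delta_j>-1$ for $j\ge2$, and*

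$$\exp\sum_j\lambda_j\delta_j^2=\prod_{i,i'}(1-\Delta\theta_i\theta_{i'})^{-1/2}\cdot\tau^k(1-1/\Delta)^{-k^2/2}.\tag{4.2}$$

*Proof.* Weighting configurations by $Y$ amounts to choosing a uniform balanced labelling, and then a uniform configuration of which it is a Hamiltonian factorisation. The edge state frequencies tend to uniform in probability.

Prescribe a bounded set of incidences. If it contains a cycle of a spine, the factorisation cannot be Hamiltonian. Otherwise, Lemma 2.1 applies with $M=2t-O(1)$ and $a=t-O(1)$. It shows that the factorisation is Hamiltonian with conditional probability $(1+o(1))p_t^k$.

So the calculation in Lemma 3.2 is unchanged, except that the $k$ constant sequences of type 2 are excluded. Since $T_V(\ell,\ell)T_E(\ell,\ell)=1/\Delta$ for a label $\ell$ of type 2, the limiting mean of $X_j$ is

$$\lambda_j\operatorname{tr}(T_VT_E)^j-\frac k{2j}=\lambda_j(1+\delta_j).$$

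This proves condition 1. Equation (3.2) gives $\delta_1=-1$. For $j\ge2$ the mean is positive: give all incidences type 2, and give consecutive edge cells different colours.

Finally, $\Delta|\theta_i\theta_{i'}|\le4(s-1)/(r-1)<1$. Expanding the square in $\sum_j\lambda_j\delta_j^2$ and summing the logarithmic series gives condition 2 and (4.2). ∎

## 5 Pairs of decompositions

The *profile* $P=(P_V,P_E)$ of an ordered pair of labellings consists of the empirical distributions of pairs of vertex states and of pairs of edge states. If both labellings are factorisations of one configuration, then $P_V$ and $P_E$ induce the same distribution $P_{\mathcal L}$ on $\mathcal L^2$, and both its marginals equal $\omega$. Let $\mathcal K$ be the polytope of all pairs of distributions with these properties. Let $P^*\in\mathcal K$ be the pair of uniform distributions.

We write $D(\cdot)$ for relative entropy, or *divergence*. The reference measure is $\omega$ for a label, $\omega\otimes\omega$ for a pair of labels, and uniform otherwise. Define

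$$F(P)=D(P_V)+mD(P_E)-rD(P_{\mathcal L}).$$

The next lemma is proved in Appendix A.

**Lemma 5.1.** *If $P\in\mathcal K\setminus\{P^*\}$ and the first marginal of $P_V$ is uniform, then $F(P)>0$.*

The *weight* $w_n(P)$ of a profile is the expected number of ordered pairs of factorisations with that profile, divided by $(\mathbb EZ)^2$.

**Lemma 5.2.** *For all sufficiently small $\varepsilon>0$, the following hold.*

(i) *The profiles with balanced first labelling and $|P-P^*|\ge\varepsilon$ have exponentially small total weight.*

(ii) *For each $C$, the total weight of the profiles with $|P-P^*|\le C/\sqrt n$ has limit superior at most $\prod_{i,i'}(1-\Delta\theta_i\theta_{i'})^{-1/2}$.*

(iii) *The total weight of the profiles with $C/\sqrt n<|P-P^*|<\varepsilon$ tends to $0$ as $C\to\infty$, uniformly in large $n$.*

*Proof.* Stirling's formula gives $w_n(P)=n^{O(1)}e^{-nF(P)}$. There are polynomially many profiles, so (i) follows from Lemma 5.1 and compactness.

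On $\mathcal W\otimes\mathcal W$ put

$$A_V=(r-1)T_V\otimes T_V,\qquad A_E=(s-1)T_E\otimes T_E.$$

By Lemma 3.1, $\|A_E\|\le s-1$ and $(s-1)\|A_V\|<1$. For $\varphi\in\mathcal W\otimes\mathcal W$, the sum of $\varphi$ over a vertex cell with two independent uniform states has variance $r\langle\varphi,(I+A_V)\varphi\rangle$. The analogous formula holds for edge cells. These sums are uncorrelated with the label counts of either single state.

For (ii), let $X$ be the table of counts of label pairs. Let $p_V(X)$ be its probability under two independent uniform labellings of the vertex side, and define $p_E(X)$ similarly. Let

$$p_0(X)=\frac{\prod_\ell(rn\omega(\ell))!^2}{(rn)!\prod_{\ell,\ell'}X_{\ell\ell'}!}$$

be its probability when the cells impose no constraints. The total weight of the profiles with table $X$ is exactly $p_V(X)p_E(X)/p_0(X)$.

Each of these three laws is that of a sum of independent identically distributed lattice vectors, conditioned on the margins of the table. Write $X/(rn)=(1+\varphi)\,\omega\otimes\omega$. By the local limit theorem, $\sqrt{rn}\,\varphi$ is asymptotically normal under $p_V,p_E,p_0$, with covariances $I+A_V$, $I+A_E$ and $I$ respectively. The second covariance is singular.

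For $p_V$ and $p_0$, the local estimates hold on the same lattice, that of all integer tables with zero margins. Indeed, exchanging two labels in one vertex state realises the difference $(e_a-e_b)\otimes(e_{a'}-e_{b'})$ whenever $a,b$ have different colours and $a',b'$ have different colours. These differences generate that lattice.

Hence $p_V/p_0$ converges, uniformly on bounded sets, to the ratio of the two normal densities. The integral of this ratio against $N(0,I+A_E)$ is finite, because $s\|A_V\|/(1+\|A_V\|)<1$. It equals

$$\det(I+A_V)^{-1/2}\det\big(I-(I+A_V)^{-1}A_V(I+A_E)\big)^{-1/2}=\det(I-A_VA_E)^{-1/2}.$$

This proves (ii).

For (iii), let $1+g_V$ and $1+g_E$ be the densities of $P_V$ and $P_E$. The variance formulae and the Cauchy–Schwarz inequality give

$$r\|\varphi\|^2\le(1+\|A_V\|)\|g_V\|^2,\qquad\|\varphi\|^2\le\|g_E\|^2.$$

The quadratic part of $2F$ at $P^*$ is $\|g_V\|^2+m\|g_E\|^2-r\|\varphi\|^2$. It is positive definite, since $(1+\|A_V\|)^{-1}+s^{-1}>1$. So $F(P)\asymp|P-P^*|^2$ near $P^*$.

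In this neighbourhood Stirling's formula gives $w_n(P)\asymp c_ne^{-nF(P)}$, with $c_n$ independent of $P$. The profiles there are the points of a translate of $n^{-1}$ times a fixed lattice of rank $\dim\mathcal K$. By (ii), $c_n=O(n^{-\dim\mathcal K/2})$. Comparison with a Gaussian integral proves (iii). ∎

Let $H(P)$ be the probability that two labellings with profile $P$ are both Hamiltonian, given that both are factorisations.

**Lemma 5.3.** *We have $H(P)=O(p_t^{2k})$ uniformly in a neighbourhood of $P^*$. If $P\to P^*$, then*

$$\limsup H(P)/p_t^{2k}\le\tau^k(1-1/\Delta)^{-k^2/2}.$$

*Proof.* Let $\ell_0=(1,1)$. Call an incidence *free* if its two labels are $\ell_0$ and a label of type 2, in either order. Each of the $2k$ spines has its own class of free incidences. That class lies in no other spine, because $\ell_0$ has type 1.

Reveal all incidences that are not free. The $2k$ free classes then form independent uniform bijections, so the spines are conditionally independent. Near $P^*$, each class has size $M=\Theta(n)$. Lemma 2.1 gives the first assertion.

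Now let $P\to P^*$, so that $M\sim2t\omega(\ell_0)$. Let $Q$ be the Markov chain on $\{V,E\}\times\mathcal L$ with the following transitions:

- from $(V,\ell)$ to $(E,\ell')$ with probability $T_V(\ell,\ell')$;
- from $(E,\ell)$ to $(V,\ell')$ with probability $T_E(\ell,\ell')$.

This chain is irreducible, with stationary distribution $\omega/2$ on each side. In the limit it describes the labels of the other factorisation that are met when walking along a spine. Let $\eta$ be the probability that $Q$, started at $(V,\ell_0)$, reaches $(E,\ell_0)$ before returning.

The revealed part of a spine consists of paths and possibly cycles. Let $a$ count the paths with both ends in vertex cells. Then $2a/M\to\eta$ in probability. To see this, compute the first two moments of the number of paths of each bounded length, as in Lemma 3.2. Longer paths account for an arbitrarily small proportion of the ends, since $Q$ is irreducible. By Lemma 2.1, with probability $1-o(1)$ the conditional probability that a given spine is a single cycle is at most

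$$\frac{2a}Mp_a=(1+o(1))\,p_t\sqrt{\eta/\omega(\ell_0)}.\tag{5.1}$$

That probability is zero if the spine has a cycle with no free incidence. Call such a cycle *closed*. Let $\widetilde T_V,\widetilde T_E$ be obtained from $T_V,T_E$ by deleting the row and column of $\ell_0$. By Lemma 3.2, the closed $2j$-cycles of one spine have limiting mean $\operatorname{tr}(\widetilde T_V\widetilde T_E)^j/(2j)$.

A cycle can lie in two spines, one from each factorisation, and it is then closed. For each of the $k^2$ pairs of spines, such $2j$-cycles have limiting mean $\Delta^{-j}/(2j)$. Therefore the probability of no closed cycle of length at most $2J$ tends to

$$\exp\Big(-\sum_{j\le J}\frac{2k\operatorname{tr}(\widetilde T_V\widetilde T_E)^j-k^2\Delta^{-j}}{2j}\Big).$$

As $J\to\infty$, this tends to $\tilde\tau^k(1-1/\Delta)^{-k^2/2}$, where $\tilde\tau=\det(I-\widetilde T_V\widetilde T_E)$. Combining this with (5.1) and the uniform bound of Lemma 2.1 gives

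$$\limsup H(P)/p_t^{2k}\le\big(\tilde\tau\eta/\omega(\ell_0)\big)^k(1-1/\Delta)^{-k^2/2}.$$

It remains to show that $\tilde\tau\eta=\omega(\ell_0)\tau$. We compute the principal cofactor of $I-Q$ at $(E,\ell_0)$ in two ways.

Since $\det(I-xQ)=\det(I-x^2T_VT_E)$, the nonzero eigenvalues of $I-Q$ have product $2\tau$. Each principal cofactor is this product times the stationary probability of the deleted state. So our cofactor is $\omega(\ell_0)\tau$.

On the other hand, deleting $(V,\ell_0)$ as well leaves a matrix of determinant $\tilde\tau$. The corresponding Schur complement is one minus the probability of returning to $(V,\ell_0)$ before reaching $(E,\ell_0)$, which is $\eta$. So the cofactor is also $\tilde\tau\eta$. ∎

**Corollary 5.4.** *Condition 3 of Theorem 2.4 holds.*

*Proof.* By Lemma 2.2, $\mathbb EY^2/(\mathbb EY)^2$ is asymptotic to the sum of $w_n(P)H(P)/p_t^{2k}$ over the profiles of balanced pairs. Split the sum into the three ranges of Lemma 5.2. Range (i) is negligible because $p_t^{-2k}$ is polynomial in $n$. Apply Lemma 5.3 in the other two ranges, let $C\to\infty$, and compare with (4.2). ∎

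## 6 Proofs of the main results

Let $Y_{\mathcal G}$ be the number of ordered Hamilton decompositions of $\mathcal G(n,r,s)$.

**Theorem 6.1.** *If $(r,s)$ is good, then*

$$\frac{Y_{\mathcal G}}{\mathbb EY_{\mathcal G}}\ \xrightarrow{\ d\ }\ \prod_{j\ge2}(1+\delta_j)^{Z_j}e^{-\lambda_j\delta_j},$$

*where $\delta_j$ is given by (3.2) and (4.1). The limit has mean 1 and is almost surely positive.*

*Proof.* By Lemma 4.1 and Corollary 5.4, Theorem 2.4 applies to $Y$. Its conclusion also holds for $Y_0$, since $\mathbb E(Y_0-Y)=o(\mathbb EY)$.

We have $Y_0=0$ whenever $X_1>0$. The remaining non-simple configurations have probability $o(1)$. They contribute $o(\mathbb EY_0)$ to $\mathbb EY_0$, because $Y/\mathbb EY$ is bounded in $L^2$. Hence $\mathbb EY_{\mathcal G}\sim e^{\lambda_1}\mathbb EY_0$.

Now condition on simplicity, which in the limit is the event $Z_1=0$. On this event the first factor of $W$ equals $e^{\lambda_1}$, and the result follows. ∎

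*Proof of Theorem 1.1.* Lemma 2.3 gives the estimate for $\rho^*(s)$. If $r\le\rho^*(s)$, then $\Phi\le0$ and $k\ge2$, so $\mathbb EY_0\to0$ by Lemma 2.2. (Lemmas 2.1–2.3 do not require the pair to be good.) The probability of simplicity is bounded away from zero, which proves (a). Part (b) follows from the positivity of the limit in Theorem 6.1. ∎

*Proof of Theorem 1.2.* The density of $\mathcal H(n,r,s)$ with respect to $\mathcal G(n,r,s)$ is $Y_{\mathcal G}/\mathbb EY_{\mathcal G}$. It converges in distribution to a positive variable of mean 1. By Le Cam's first lemma, the two models are contiguous. ∎

## Appendix A The entropy inequality

We prove Lemma 5.1. It suffices to show that $F(P)\le0$ forces $P_{\mathcal L}=\omega\otimes\omega$, since then $F(P)=D(P_V)+mD(P_E)$.

Averaging $P_E$ over permutations of the $s$ points preserves $P_{\mathcal L}$ and does not increase $F$. So assume that $P_E$ is invariant under these permutations. Put $L=\ln k$ and $\phi(x)=x\ln x-x+1$, and let $h$ be the binary entropy function.

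### A.1 Reduction to one colour

Let $(\sigma,\sigma')$ have law $P_V$, and let $S,S'$ be the sets of doubled colours of $\sigma,\sigma'$. Thus $\sigma$ is uniform, and $\Pr(c'\in S')=q$ for every colour $c'$. Fix $c'$. The following quantities all depend on it.

- Let $\nu$ be the law of the first edge state, given that the second is a fixed state of colour $c'$. Put $\kappa=D(\nu)$.
- For $i=1,2$, condition on $\sigma'$ using the label $(c',i)$, and let $x$ be a uniformly random point with that label. Let $\mu_i$ be the resulting law of $(\sigma,x)$.
- Let $K_i$, $b_i$ and $d_i$ be the divergences under $\mu_i$ of $(\sigma,x)$, of $\sigma$ and of the label $\sigma(x)$, respectively. Put $g_i=K_i-d_i\ge0$.

The law of $\sigma(x)$ under $\mu_i$ is also obtained from $\nu$, by reading the first label at a random point whose second label has type $i$. Hence $d_i\le\kappa$. The chain rule gives

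$$mD(P_E)=q\sum_{c'}\kappa,\qquad rD(P_{\mathcal L})=q\sum_{c'}\big((s-2)d_1+2d_2\big).\tag{A.1}$$

Let $w_c$ be the total mass that $\nu$ gives to states of colour $c$. Let $z_c$ be the $\ell^1$ distance between $\nu$ and the uniform measure, restricted to those states. Then $z_c\le w_c+1/k$. Put $z=\sum_cz_c^2$. Since $\phi(x)\ge\phi(1+|x-1|)$, Jensen's inequality gives

$$\kappa\ge\frac1k\sum_c\phi(1+kz_c).\tag{A.2}$$

Let $f_i$ be the density with respect to $\omega$ of the law of $\sigma(x)$ under $\mu_i$. Let $\bar f_i(\sigma)$ be the average of $f_i$ over the $r$ labels of $\sigma$. For uniform $\sigma$, this average has mean 1.

We can write $\bar f_i=\text{constant}+\sum_{c\in S}a_c$. Here $a_c$ is the integral, against $\nu$ and over the states of colour $c$, of

$$\frac\xi q-\frac{1-\xi}{1-q},$$

where $\xi$ is the fraction of the points of second type $i$ that have first type 2. This integrand has absolute value at most $1/q$. For $i=1$ its absolute value is at most 4, because $\xi\le2/(s-2)$. When $\nu$ is uniform, $a_c$ does not depend on $c$. So (3.1) gives

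$$\operatorname{Var}\bar f_2\le\frac k{k-1}(s-2)z,\qquad\operatorname{Var}\bar f_1\le32qz,\qquad\text{and also}\quad0\le\bar f_1\le6.\tag{A.3}$$

The number $g_2$ is the divergence of $\mu_2$ from the measure with density $f_2(\sigma(x))$. Projecting onto $\sigma$ gives $g_2\ge b_2-\mathbb E_{\mu_2}\ln\bar f_2$. The variational formula for divergence now yields

$$2g_2-b_2\ge b_2-\mathbb E_{\mu_2}\ln\bar f_2^{\,2}\ge-\Gamma,\qquad\text{where }\Gamma=\ln(1+\operatorname{Var}\bar f_2).\tag{A.4}$$

To bound $D(P_V)$, we reveal $\sigma$, then $S'$, and then the rest of $\sigma'$. Given $S'$, order the two copies of each doubled colour at random. This turns $\sigma'$ into a bijection from $r$ *slots* to the $r$ points, without changing its conditional divergence.

Given $\sigma$, the indicator of $c'\in S'$ has mean divergence $(1-q)b_1+qb_2$ from a Bernoulli variable of mean $q$. Given $\sigma$ and the presence of the slot, the position of a slot labelled $(c',i)$ has mean divergence $K_i-b_i$. Weighting these by the expected numbers of slots and adding, we obtain

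$$\sum_{c'}\big[(1-q)b_1+qb_2+(1-q)(K_1-b_1)+2q(K_2-b_2)\big]=q\sum_{c'}\big[(s-2)K_1+2K_2-b_2\big].\tag{A.5}$$

### A.2 Case 1: $L\ge2s-1$

This case includes all $r\ge e^{2s}$. Bristiel and Caputo [3] proved the following inequality, also stated in [8]. For a random permutation $\beta$ of $[N]$,

$$D(\beta)\ge\frac{\ln N!}{N\ln N}\sum_{i=1}^ND(\beta(i)).$$

For $N\ge k$ the coefficient is at least $1-1/L$. Apply the inequality to the slot bijection, given $(\sigma,S')$. Apply it also, given $\sigma$, to a uniformly random permutation of $[k]$ taking $S'$ to $[m]$. By convexity, $D(P_V)$ is at least $1-1/L$ times (A.5). Equations (A.1) and (A.4) then give

$$F\ge q\sum_{c'}\Big(\kappa-\frac sL\kappa-\Gamma\Big).$$

The function $\phi(1+x)/x^2$ is decreasing, and $z_c\le1+1/k$. So (A.2) gives $\kappa\ge\frac k{k+1}(L-1)z$. By (A.3), each summand above is at least

$$\Big(1-\frac s{2s-1}-\frac{k+1}{k-1}\cdot\frac{s-2}{2s-2}\Big)\kappa.$$

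The coefficient is positive, since $2/(k-1)<1/(2s)$. Thus $F\le0$ forces $\kappa=0$ for every $c'$, and so $P_{\mathcal L}=\omega\otimes\omega$.

### A.3 Case 2: $L<2s-1$

Now $s\ge s_0$. Asymptotic notation in this case refers to $s\to\infty$, with absolute constants. Lemma 2.3 gives $s\le(1+o(1))L$, so $L\asymp s$.

**Exposure in random order.** Let $p$ be a distribution on the $r$ points. Draw $x$ from $p$, draw $l$ uniformly from $[r]$, and let $A$ be a uniformly random $l$-set containing $x$. Put

$$\Lambda(p)=\mathbb E\ln\frac{rp(A)}l.$$

This is the divergence of the law of $A$ from its law for uniform $p$, so it is convex in $p$. By the chain rule, $D(p)-\Lambda(p)$ is the mean divergence of $x$, given $A$, from the uniform distribution on $A$. This too is convex in $p$.

Reveal the slots in uniformly random order. When a slot is reached, its position and the set of unused points have the law of $(x,A)$, where $p$ is the law of that position. By the chain rule and convexity, the divergence of the bijection is at least the sum of $D(p)-\Lambda(p)$ over the slots. Convexity also lets us forget $S'$, apart from the presence of the slot. So a slot labelled $(c',i)$ contributes at least $K_i-b_i-y_i$, where $y_i$ is the $\mu_i$-mean of $\Lambda$ at the law of $x$ given $\sigma$.

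Similarly, reveal the indicators of $S'$ in uniformly random order. When $c'$ is reached, suppose that $l$ colours remain, including $c'$, and that $N$ of them lie in $S'$. Given $(\sigma,S')$, the law of $(l,N)$ depends only on whether $c'\in S'$. By the same argument, $c'$ contributes at least $(1-q)b_1+qb_2-y_0$, where $y_0$ is the mutual information between $\sigma$ and $(l,N)$.

With (A.1) and (A.5), this proves that $F\ge q\sum_{c'}G$, where

$$G=\kappa+(s-2)(g_1-y_1)+2(g_2-y_2)-b_2-(s-1)y_0.\tag{A.6}$$

We will use the identity

$$g_1-y_1=b_1-d_1+\mathbb E\ln l-H(x\mid A,\sigma),\tag{A.7}$$

in which $(\sigma,x)$ has law $\mu_1$ and $H$ denotes Shannon entropy. To finish the proof, it suffices to show that $G\ge0$ for each $c'$, with equality only if $\kappa=0$. There are two subcases, separated by a small absolute constant $u_0$ that is chosen in the first.

**Subcase 2a: $w_c=1-u$ for some $c$, with $u\le u_0$.** Put

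$$\Lambda_1=\frac1r\ln\frac{r^r}{r!},\qquad\Lambda_0=h(q)-\frac1k\ln\binom km.$$

We first bound the last three terms of (A.6).

- We have $g_2\ge0$. Also $b_2\le\ln(s-1)$, since the density of $\sigma$ under $\mu_2$ is at most $1/q$.
- Under $\mu_2$, the law of $x$ given $\sigma$ has no atom above $1/2$. It is therefore a mixture of uniform distributions on two points. By convexity, $y_2\le\Lambda_1-\frac12\ln2$.
- By data processing, $y_0$ is at most the mutual information between $(l,N)$ and the indicator of $c'\in S'$. The chain rule for a uniform $m$-set shows that this information equals $\Lambda_0$.

Next we show that $\nu$ is close to a point mass. Let $v=\mu_1(c\in S)$. A vertex with $c\in S$ and $c'\notin S'$ has a point with first label $(c,2)$ and second colour different from $c'$. The expected number of such points per vertex is $2qu$. Thus $(1-q)v\le2qu$, that is, $v\le2u/(s-2)$.

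Consider an edge with colours $(c,c')$ whose types differ in the two states. It has a point labelled $((c,2),(c',1))$. Such a point belongs to a vertex of the kind just counted, and each such vertex has at most one of them. So these edges have $\nu$-mass at most $2u$.

Hence $\nu$ gives mass at least $1-3u$ to the state of colour $c$ with the same types as the second state. It follows that

$$\kappa\ge\ln\Big(k\binom s2\Big)-h(3u)-3u\ln(ks^2).$$

Now let $\ell=\sigma(x)$ under $\mu_1$. The probability $u'$ that $\ell\ne(c,1)$ lies in $[u,3u]$. The probability $v'$ that $\ell$ has type 2 is at most $6u/(s-2)$. We have

$$H(x\mid A,\sigma)\le H(\ell\mid A,\sigma)+v'\ln2,\qquad\mathbb E\ln l=\ln r-\Lambda_1.$$

Substituting these and the values of $\omega$ into (A.7) gives

$$g_1-y_1\ge-\Lambda_1+I(\ell;A,\sigma)+b_1+\ln(1-q)-v'\ln(s-2),$$

where $I$ denotes mutual information. Projecting $\sigma$ onto the indicator of $c\in S$ shows that $b_1+\ln(1-q)\ge-h(v)$.

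The event that no point of $A$ has first label $(c,1)$ is determined by $(A,\sigma)$. It implies $\ell\ne(c,1)$, and its probability is at least $u'/2$. Therefore

$$I(\ell;A,\sigma)\ge\tfrac12u'\ln(1/u')\ge\tfrac12u\ln(1/u).$$

From (1.1) one checks that $\Phi/m=\ln(sk)-s\Lambda_1-(s-1)\Lambda_0$. Collecting the bounds in (A.6), we obtain

$$G\ge\frac\Phi m+\frac{s-2}2\,u\ln(1/u)-O\big(u\ln(1/u)+us\big).$$

Choose $u_0$ small enough, and then $s_0$ large enough, that the middle term dominates the error. Then $G\ge\Phi/m>0$.

**Subcase 2b: $w_c\le1-u_0$ for all $c$.** Write $z=z^++z^-$, where $z^+$ is the sum of the terms $z_c^2$ with $z_c\ge L^{-3}$. For these terms,

$$k^{-1}\phi(1+kz_c)\ge(L-3\ln L-1)z_c.$$

For the others, $k^{-1}\phi(1+kz_c)\ge L^3z_c^2$, because $\phi(1+x)/x^2$ is decreasing. So (A.2) gives

$$\kappa\ge(1-o(1))L\sqrt{z^+}+L^3z^-.\tag{A.8}$$

By (A.3), and since $z\le4$, it follows that

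$$\Gamma\le\sqrt{sz^+}+sz^-=o(\kappa),\qquad s\operatorname{Var}\bar f_1=O(z)=o(\kappa).\tag{A.9}$$

Define $R(y)=\frac1r\sum_{l=1}^r\ln\big(1+y\frac{r-l}l\big)$. This function is increasing and subadditive. Using $\ln(1+x)\le x$ for the first bound, and comparison with an integral for the second,

$$R(y)\le(1+\ln r)y,\qquad R(y)\le\frac{y\ln y}{y-1}\le\sqrt y.\tag{A.10}$$

The ratio of the last two expressions is less than 1 on $(0,1)$ and tends to 0 as $y\to0$. So there is a constant $\vartheta<1$ such that $R(y)\le\vartheta\sqrt y$ for all $y\le1-u_0/2$.

*The terms of type 2.* Jensen's inequality, applied for each $l$, gives

$$\Lambda(p)\le R\Big(\frac r{r-1}\sum_x(p_x-1/r)^2\Big).$$

The proof of (A.8) applies to $D(p)$, with the numbers $|p_x-1/r|$ in place of $z_c$. With (A.10), it gives $\Lambda(p)=O(D(p)/L)$. Hence $y_2=O(K_2/L)$.

Put $q_\sigma=\Pr(c'\in S'\mid\sigma)$. The law of $(l,N)$ given $\sigma$ has density

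$$1+\frac{(q_\sigma-q)(N/l-q)}{q(1-q)}$$

with respect to its unconditional law. Under the latter, $N/l$ has variance at most $q(1-q)/l$ given $l$. Bounding divergence by chi-squared distance gives

$$y_0\le\frac{1+L}k\cdot\frac{\mathbb E(q_\sigma-q)^2}{q(1-q)}\le\frac{4(1+L)}k\,b_2.$$

The last step uses $(q_\sigma-q)^2\le2q\,\phi(q_\sigma/q)$.

Since $b_2\le K_2=d_2+g_2$, there is $\varepsilon=O(1/L)$ such that $2y_2+(s-1)y_0\le\varepsilon(d_2+g_2)$. By (A.4), we also have

$$b_2\le(1-\varepsilon)(2g_2+\Gamma)+\varepsilon(d_2+g_2).$$

Together with (A.9), these inequalities give

$$2(g_2-y_2)-b_2-(s-1)y_0\ge-\Gamma-2\varepsilon d_2\ge-o(\kappa).\tag{A.11}$$

*The term of type 1.* In (A.7), apply the variational formula on $A$ with the test function $\ln f_1(\sigma(\cdot))$. This gives

$$g_1-y_1\ge b_1-\mathbb E\ln\Big(\frac1l\sum_{x'\in A}f_1(\sigma(x'))\Big).$$

Put $\chi^2=\|f_1-1\|_{L^2(\omega)}^2$ and $\beta_l=\frac{r-l}{l(r-1)}$. Given $l$, the average inside the logarithm has expectation

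$$1+\beta_l\chi^2+(1-\beta_l)\,\mathbb E_{\mu_1}(\bar f_1-1).$$

Since $\bar f_1$ is bounded, the variational formula also gives

$$\mathbb E_{\mu_1}(\bar f_1-1)\le b_1+\ln\mathbb Ee^{\bar f_1-1}\le b_1+O(\operatorname{Var}\bar f_1),$$

where the middle expectation is over uniform $\sigma$. By Jensen's inequality,

$$y_1-g_1\le R\big(\chi^2/(r-1)\big)+O(\operatorname{Var}\bar f_1).\tag{A.12}$$

Under $\mu_1$, the probabilities of the labels $(c,1)$ and $(c,2)$ differ from their values under $\omega$ by at most $z_c$ and $2z_c/(s-2)$, respectively. Hence

$$\frac{\chi^2}{r-1}\le\frac{s^2}{(s-2)^2}\,z.$$

In this subcase $z\le\sum_c(w_c+1/k)^2\le1-u_0+3/k$, so the right side is at most $1-u_0/2$ for large $s$. Subadditivity, (A.10) and (A.8) now give

$$R\big(\chi^2/(r-1)\big)\le(\vartheta+o(1))\sqrt{z^+}+O(Lz^-)\le(\vartheta+o(1))\,\kappa/L.$$

Recall that $s\le(1+o(1))L$. Substituting (A.11) and (A.12) into (A.6), and using (A.9), we conclude that

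$$G\ge(1-\vartheta-o(1))\,\kappa.$$

For $s\ge s_0$ the coefficient is positive. This completes the proof of Lemma 5.1. ∎
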